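\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{BSDE, Heat Kernel and a Short Proof of the\\ Path-dependent Nonlinear Feynman-Kac Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peng and Wang showed that a backward stochastic differential equation (BSDE) with smooth path-dependent data gives the classical solution of a system of path-dependent PDEs. In this paper we prove their theorem without differentiating the BSDE and without discretizing the data. Their assumptions force the data to be Lipschitz in an $L^1$-type norm of the path. This reduces the problem to one estimate for the heat kernel on $\R^d$. The proof needs no derivative of the generator, so it also covers non-smooth data.
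\end{abstract}

\section{Introduction}

The theory of BSDEs goes back to Bismut \cite[1973]{Bismut} in the linear case and to Pardoux and Peng \cite[1990]{PP1} in the Lipschitz case. When the data depend only on the present position of the Brownian motion $B$, Peng \cite[1991]{Peng1} and Pardoux and Peng \cite[1992]{PP2} found that the solution is $(u,\nabla u)(t,B(t))$, where $u$ solves a semilinear parabolic system. This is the nonlinear Feynman-Kac formula.

Now let the data depend on the whole path $B_t=(B(s))_{0\le s\le t}$:
\begin{equation}
-dY(t)=f(B_t,Y(t),Z(t))dt-Z(t)dB(t),\qquad Y(T)=\Phi(B_T).\tag{BSDE}
\end{equation}
Using the derivatives of Dupire \cite[2009]{Dupire}, Peng and Wang \cite[2011]{PW} proved under smoothness assumptions (H1)--(H2) that $Y(t)=u(B_t)$ and $Z(t)=D_xu(B_t)$, where $u$ is the unique $\mathbb{C}^{1,2}$-solution of
\begin{equation}
D_tu+\tfrac12\mathrm{tr}\,D_{xx}u+f(\cdot,u,D_xu)=0,\qquad u=\Phi\ \text{ at time }T.\tag{PDE}
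\end{equation}
Their proof has two parts. For the vertical derivatives, they differentiate the BSDE twice, using $L^p$ estimates and Kolmogorov's criterion. For $Z$ and $D_tu$, they discretize the data, solve a cascade of Markovian PDEs by \cite{PP2}, and pass to the limit. Tang and Zhang \cite[2021]{TZ} treat more general equations of mean-field type. They also differentiate the BSDE, now in directions that move the past of the path, and develop a partial It\^o formula for these derivatives.

Our existence proof uses none of these tools. It starts from the observation that (H1)--(H2) make the data, and hence $u$, locally Lipschitz in the norm
\[
|\gamma_t|_1=|\gamma(t)|+\int_0^t|\gamma(r)|dr .
\]
In this norm, a piece of Brownian path of duration $\delta$ is within $\delta^{3/2}$ of the path that stays flat and makes one jump at the end. This error is negligible compared with $\delta$. So the values of $u$ on such paths satisfy an approximate heat equation on $\R^d$, and a Schauder-type estimate (Proposition \ref{key}) applies. We use that estimate twice, once for $D_xu$ and once for $D_{xx}u$. The identity $Z=D_xu$ and the equation itself then come from Taylor's formula over one time step. The only estimate on BSDEs that we need is the basic one in $L^2$, and $f$ need only be Lipschitz.

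Several ingredients are borrowed. The definition of $u$, the use of its flow property and the uniqueness argument are those of \cite{PP2,PW}. Integral norms on paths appear in the viscosity theory of Ren, Touzi and Zhang \cite[2017]{RTZ} and of Bouchard, Loeper and Tan \cite[2021]{BLT}. The latter paper also freezes paths, and obtains one vertical derivative from $C^{1+\alpha}$ data. Bouchard and Tan \cite[2023]{BT} use the smoothing of the noise, through a parametrix, for linear equations whose coefficients depend on $\gamma(t)$ and on one integral of $\gamma$. Proposition \ref{key} adapts the classical proof of Schauder estimates by polynomial approximation at dyadic scales \cite{Campanato,Caffarelli,Wang}. Reading $Z$ from the covariation of $Y$ and $B$ is also a known idea; see Fuhrman and Tessitore \cite[2002]{FT}. We have not found elsewhere the passage from (H1)--(H2) to the norm $|\cdot|_1$, or the resulting reduction to $\R^d$.

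One point in the statement needs care. Uniqueness is stated in \cite{PW} without a growth condition, but its proof there uses square integrability, and it is false without some such condition (Remark \ref{tych}). We prove it in a class that contains the one used in that proof.

Section 2 fixes the notation and quotes two standard results. Section 3 proves the vertical regularity of $u$ and identifies $Z$. Section 4 contains the main results, Theorems \ref{unique} and \ref{main}. Statements of \cite{PW} are numbered as in the arXiv version of August 2011.

\section{Preliminaries}

\subsection{Functional It\^o's formula}

Fix $T>0$. Let $\Lambda_t$ be the space of c\`adl\`ag paths $\gamma_t:[0,t]\to\R^d$ with the supremum norm $\|\cdot\|$, and let $\Lambda=\bigcup_{t\le T}\Lambda_t$. For $x\in\R^d$ and $s\ge t$ put
\[
\gamma_t^x=\gamma_t+x\mathbf 1_{\{t\}}\in\Lambda_t,\qquad \gamma_{t,s}=\gamma(\cdot\wedge t)\in\Lambda_s,\qquad \gamma_{t,s}^x=(\gamma_{t,s})^x\in\Lambda_s .
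\]
Continuity on $\Lambda$ refers to the distance $d_\infty(\gamma_t,\bar\gamma_s)=\|\gamma_{t,s}-\bar\gamma_s\|+s-t$, where $t\le s$. We also use
\[
\rho(\gamma_t,\bar\gamma_s)=\|\gamma_{t,s}-\bar\gamma_s\|+\sqrt{s-t},
\]
which tends to zero with $d_\infty$.

\begin{definition}
Let $w:\Lambda\to\R^m$. The vertical derivative $D_xw(\gamma_t)$ is the derivative of $x\mapsto w(\gamma_t^x)$ at $0$, and $D_{xx}w=D_x(D_xw)$. For $t<T$, the horizontal derivative $D_tw(\gamma_t)$ is the right derivative of $s\mapsto w(\gamma_{t,s})$ at $t$. We write $w\in\mathbb C^{1,2}(\Lambda)$ if $w$ and these three derivatives exist and are continuous. The trace of $D_{xx}w$, taken for each component of $w$, is denoted by $\Delta w$.
\end{definition}

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_s)$, and write $E_s=E[\,\cdot\,|\mathcal F_s]$. For $\gamma_t\in\Lambda$ put
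\[
B^{\gamma_t}(r)=\gamma(r\wedge t)+B(r\vee t)-B(t),\qquad 0\le r\le T,
\]
and let $B^{\gamma_t}_s$ be the restriction of this path to $[0,s]$. The next result is used only for uniqueness.

\begin{theorem}[\cite{Dupire,CF}; see also \cite{CR}]\label{ito}
If $w\in\mathbb C^{1,2}(\Lambda)$ and $t\le s<T$, then a.s.
\[
w(B_s^{\gamma_t})=w(\gamma_t)+\int_t^s(D_tw+\tfrac12\Delta w)(B_r^{\gamma_t})dr+\int_t^sD_xw(B_r^{\gamma_t})dB(r).
\]
\end{theorem}

\noindent\textbf{Convention.} The letter $K$ stands for a quantity $C(1+\Sigma)^q$, where $\Sigma$ is the sum of the supremum norms of the paths, and of the lengths of the vectors in $\R^d$, on which the formula depends. We list these arguments when there could be doubt. The constants $C,q$ may change from line to line. They never depend on the time variables or on the arguments $(y,z)$ of $f$. A term bounded in norm by $A$ is written $O(A)$. Thus $K|x|^a\le K|x|^b$ for $a\ge b\ge0$. With $M_{a,b}=\sup_{a\le r\le b}|B(r)-B(a)|$, the Cauchy-Schwarz inequality gives
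\[
E[K(B^{\gamma_t})M_{a,b}^p]\le K(\gamma_t)(b-a)^{p/2},\qquad p\ge0 .
\]
We use these two facts without comment.

\subsection{Backward Stochastic Differential Equations}

\begin{lemma}[\cite{PP1,EPQ}]\label{bsde}
Let $\xi\in L^2(\mathcal F_T;\R^m)$. Let $\ell(r,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)\in\R^m\times\R^{m\times d}$, with $E\int_s^T|\ell(r,0,0)|^2dr<\infty$. Then the equation $-dY=\ell(r,Y,Z)dr-ZdB$ on $[s,T]$, $Y(T)=\xi$, has a unique adapted solution with $E[\sup|Y|^2+\int_s^T|Z|^2dr]<\infty$. If $(\bar Y,\bar Z)$ corresponds to other such data $(\bar\xi,\bar\ell)$, then
\[
|Y(s)-\bar Y(s)|^2+E_s\int_s^T\big(|Y-\bar Y|^2+|Z-\bar Z|^2\big)dr\le C E_s\Big[|\xi-\bar\xi|^2+\int_s^T|(\ell-\bar\ell)(r,\bar Y,\bar Z)|^2dr\Big],
\]
where $C$ depends only on $L$ and $T$.
\end{lemma}

This is the usual a priori estimate, obtained from It\^o's formula for $e^{\lambda r}|Y(r)-\bar Y(r)|^2$.

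\section{Properties of the solution of the BSDE}

We first recall the setting of \cite{PW}.

\begin{definition}
A function $G$ on $\Lambda_t$ is of class $C^2_{l,lip}(\Lambda_t)$ if, for all $\gamma\in\Lambda_t$ and $s\in[0,t]$, it has an expansion
\[
G(\gamma+x\mathbf 1_{[s,t]})=G(\gamma)+G'_s(\gamma)x+\tfrac12G''_s(\gamma)[x,x]+o(|x|^2),
\]
and if, for $\Psi=G',G''$,
\[
|G(\gamma)-G(\bar\gamma)|\le K\|\gamma-\bar\gamma\|,\qquad |\Psi_s(\gamma)-\Psi_r(\bar\gamma)|\le K(|s-r|+\|\gamma-\bar\gamma\|).
\]
\end{definition}

\noindent(\textbf{H1}) The function $\Phi:\Lambda_T\to\R^m$ is of class $C^2_{l,lip}(\Lambda_T)$.

\smallskip
\noindent(\textbf{H2}) The function $f:\Lambda\times\R^m\times\R^{m\times d}\to\R^m$ is continuous, has bounded derivatives in $(y,z)$, and $f(\cdot,y,z)$ is of class $C^2_{l,lip}(\Lambda_t)$ for all $t,y,z$.

\smallskip
The constants in (H2) are uniform in $(t,y,z)$, as they are in the proof of \cite[Proposition 3.5]{PW}. Assumption (H2) of \cite{PW} contains further conditions on derivatives of $f$ up to order three, which we omit because we do not need them. In fact we use only the following.

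\smallskip
\noindent(\textbf{A1}) The function $f$ is continuous and, for some constant $L$,
\begin{align*}
|\Phi(\gamma_T)-\Phi(\bar\gamma_T)|&\le K|\gamma_T-\bar\gamma_T|_1,\\
|f(\gamma_t,y,z)-f(\bar\gamma_t,\bar y,\bar z)|&\le K|\gamma_t-\bar\gamma_t|_1+L(|y-\bar y|+|z-\bar z|).
\end{align*}
(\textbf{A2}) There are continuous functions $p_1,p_2$ on $\Lambda_T$, with $|p_1|+|p_2|\le K$, such that
\[
\Phi(\gamma_T^x)=\Phi(\gamma_T)+p_1(\gamma_T)x+\tfrac12p_2(\gamma_T)[x,x]+O(K|x|^3).
\]

\begin{lemma}\label{HA}
Assumptions (H1)--(H2) imply (A1)--(A2).
\end{lemma}

\begin{proof}
Let $G$ be $\Phi$ (with $t=T$) or the restriction of $f(\cdot,y,z)$ to $\Lambda_t$. Take $0=s_0<\dots<s_l=t$ and a step function $\eta=\sum_{i<l}a_i\mathbf 1_{[s_i,s_{i+1})}+a_l\mathbf 1_{\{t\}}$. The map $(x_0,\dots,x_l)\mapsto G(\gamma+\sum_i x_i\mathbf 1_{[s_i,t]})$ has continuous partial derivatives, so it is $C^1$. Since $\mathbf 1_{[s_i,s_{i+1})}=\mathbf 1_{[s_i,t]}-\mathbf 1_{[s_{i+1},t]}$,
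\[
\frac{d}{d\theta}G(\gamma+\theta\eta)=\sum_{i<l}(G'_{s_i}-G'_{s_{i+1}})(\gamma+\theta\eta)\,a_i+G'_t(\gamma+\theta\eta)\,a_l .
\]
Here $|G'_{s_i}-G'_{s_{i+1}}|\le K(s_{i+1}-s_i)$, and $|G'_t|\le K$ by the Lipschitz bound on $G$. Hence $|G(\gamma+\eta)-G(\gamma)|\le K|\eta|_1$. Step functions are uniformly dense in $\Lambda_t$, so (A1) follows.

For (A2), take $p_1=\Phi'_T$ and $p_2=\Phi''_T$. By (H1), the second symmetric derivative of $\varphi(\theta)=\Phi(\gamma_T^{\theta x})$ is the continuous function $p_2(\gamma_T^{\theta x})[x,x]$. By Schwarz's theorem, a continuous function whose second symmetric derivative vanishes everywhere is affine \cite{Zygmund}. Subtracting a second primitive, we see that $\varphi$ is $C^2$ with this second derivative. Taylor's formula and the Lipschitz bound on $p_2$ give (A2).
\end{proof}

\emph{From now on we assume only (A1)--(A2).} They give $|\Phi(\gamma_T)|+|f(\gamma_t,0,0)|\le K$. For $\gamma_t\in\Lambda$, let $(Y_{\gamma_t},Z_{\gamma_t})$ solve
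\begin{equation}\label{eq:bsde}
Y_{\gamma_t}(s)=\Phi(B^{\gamma_t})+\int_s^Tf(B_r^{\gamma_t},Y_{\gamma_t}(r),Z_{\gamma_t}(r))dr-\int_s^TZ_{\gamma_t}(r)dB(r),\qquad t\le s\le T.
\end{equation}
This equation can be solved in the filtration of $B(\cdot)-B(t)$, so $Y_{\gamma_t}(t)$ is deterministic. Define
\begin{equation}\label{eq:u}
u(\gamma_t)=Y_{\gamma_t}(t),\qquad F_{\gamma_t}(r)=f(B_r^{\gamma_t},Y_{\gamma_t}(r),Z_{\gamma_t}(r)),\qquad I(\gamma_t,\delta)=E\int_t^{t+\delta}F_{\gamma_t}(r)dr .
\end{equation}

\subsection{Regularity of the solution}

\begin{lemma}\label{basic}
For all $\gamma_t,\bar\gamma_t\in\Lambda_t$ and $s\in[t,T]$,
\begin{gather}
|u(\gamma_t)|^2+E\int_t^T|F_{\gamma_t}|^2dr\le K,\label{eq:bound}\\
|u(\gamma_t)-u(\bar\gamma_t)|^2+E\int_t^T|F_{\gamma_t}-F_{\bar\gamma_t}|^2dr\le K|\gamma_t-\bar\gamma_t|_1^2,\label{eq:lip}\\
Y_{\gamma_t}(s)=u(B_s^{\gamma_t})\quad a.s.\label{eq:flow}
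\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{bsde} with $(\bar\xi,\bar\ell)=(0,0)$ gives (\ref{eq:bound}). Next fix a deterministic $\eta_s\in\Lambda_s$. The path $B^{\gamma_t}-B^{\eta_s}$ is constant on $[s,T]$, so $|B_r^{\gamma_t}-B_r^{\eta_s}|_1\le(1+T)|B_s^{\gamma_t}-\eta_s|_1$ for $r\ge s$. By Lemma \ref{bsde} and (A1), a.s.,
\[
|Y_{\gamma_t}(s)-u(\eta_s)|^2+E_s\int_s^T|F_{\gamma_t}-F_{\eta_s}|^2dr\le K(B_s^{\gamma_t},\eta_s)\,|B_s^{\gamma_t}-\eta_s|_1^2 .
\]
The case $s=t$ is (\ref{eq:lip}); in particular $u$ is continuous on each $\Lambda_s$. The range of $B_s^{\gamma_t}$ is separable for $\|\cdot\|$. Letting $\eta_s$ run through a countable dense subset of it, we get (\ref{eq:flow}).
\end{proof}

Let $P_\delta\phi(x)=E[\phi(x+B(\delta))]$ be the heat semigroup on $\R^d$. The next lemma replaces a piece of Brownian path by a single jump.

\begin{lemma}\label{step}
Let $s=t+\delta\in[t,T]$ and $\phi(x)=u(\gamma_{t,s}^x)$. Then, for all $x\in\R^d$ and $\bar\gamma_s\in\Lambda_s$,
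\begin{gather}
u(\gamma_t^x)=P_\delta\phi(x)+I(\gamma_t^x,\delta)+O\big(K\delta(|x|+\sqrt\delta)\big),\label{eq:step}\\
|u(\gamma_t^x)-u(\bar\gamma_s^x)|\le K\rho(\gamma_t,\bar\gamma_s).\label{eq:cont}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{eq:bsde}) and (\ref{eq:flow}), $u(\gamma_t^x)=E[u(B_s^{\gamma_t^x})]+I(\gamma_t^x,\delta)$. Put $W=B(s)-B(t)$. The paths $B_s^{\gamma_t^x}$ and $\gamma_{t,s}^{x+W}$ differ only on $[t,s)$, so
\[
|B_s^{\gamma_t^x}-\gamma_{t,s}^{x+W}|_1\le\delta(|x|+M_{t,s}).
\]
Now (\ref{eq:step}) follows from (\ref{eq:lip}). In the same way, (\ref{eq:cont}) follows from
\[
|B_s^{\gamma_t^x}-\bar\gamma_s^x|_1\le(1+T)(\|\gamma_{t,s}-\bar\gamma_s\|+M_{t,s})+\delta|x|
\]
and from $|I(\gamma_t^x,\delta)|\le K\sqrt\delta$, which is a consequence of (\ref{eq:bound}).
\end{proof}

All the vertical regularity comes from the following proposition. We write $D^1_x=D_x$ and $D^2_x=D_{xx}$.

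\begin{proposition}\label{key}
Let $\beta\in(1,2)\cup(2,3)$ and $n=\lfloor\beta\rfloor$. Suppose that for all $\gamma_t$, $x$ and $\delta\le T-t$,
\begin{equation}\label{eq:hyp}
|I(\gamma_t^x,\delta)-I(\gamma_t,\delta)|\le K(|x|+\sqrt\delta)^\beta .
\end{equation}
Then $u$ is $n$ times vertically differentiable on $\Lambda$, and
\begin{gather}
u(\gamma_t^x)=u(\gamma_t)+\sum_{j=1}^n\frac1{j!}D_x^ju(\gamma_t)[x^{\otimes j}]+O(K|x|^\beta),\label{eq:taylor}\\
|D_x^ju(\gamma_t)|\le K,\qquad|D_x^ju(\gamma_t)-D_x^ju(\bar\gamma_s)|\le K\rho(\gamma_t,\bar\gamma_s)^{1-j/\beta},\qquad 1\le j\le n.\label{eq:holder}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct a polynomial $Q_{\gamma_t}$ of degree at most $n$ such that
\begin{equation}\label{eq:Q}
|u(\gamma_t^x)-Q_{\gamma_t}(x)|\le K|x|^\beta,\qquad x\in\R^d .
\end{equation}
For $t=T$ this is (A2), with the quadratic term dropped if $n=1$. For $t<T$ and $k\ge0$ put
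\[
\delta_k=2^{-k}(T-t),\qquad\phi_k(x)=u(\gamma_{t,t+\delta_k}^x),\qquad\psi_k=P_{\delta_k}\phi_k .
\]
Apply (\ref{eq:step}) and (\ref{eq:hyp}) with $\delta=\delta_k$, first at $\gamma_t$ and then at $\gamma_{t,t+\delta_k}$. We obtain vectors $c_k,c_k'$, independent of $x$, such that
\begin{align}
u(\gamma_t^x)&=\psi_k(x)+c_k+O\big(K(|x|+\sqrt{\delta_k})^\beta\big),&&k\ge0,\label{eq:approx}\\
\phi_k&=P_{\delta_k}\phi_{k-1}+c_k'+R_k,\qquad|R_k(x)|\le K(|x|+\sqrt{\delta_k})^\beta,&&k\ge1.\notag
\end{align}
Applying $P_{\delta_k}$ to the second line gives
\begin{equation}\label{eq:tele}
\psi_k=\psi_{k-1}+c_k'+h_k,\qquad h_k:=P_{\delta_k}R_k .
\end{equation}
If $\mathsf n$ is the standard Gaussian density, then $\nabla^jh_k(x)=\delta_k^{-j/2}\int R_k(x-\sqrt{\delta_k}\,\zeta)\nabla^j\mathsf n(\zeta)d\zeta$. Hence
\begin{equation}\label{eq:heat}
|\nabla^jh_k(x)|\le K(\gamma_t)\,\delta_k^{(\beta-j)/2}\qquad\text{for }|x|^2\le2\delta_k,\ 1\le j\le3 .
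\end{equation}
For $k\ge1$, let $S_k$ be the Taylor polynomial of degree $n$ of $h_k-h_k(0)$ at $0$. For $k=0$, apply (A2) at the path $\gamma_{t,T}^{B(T)-B(t)}$ and take expectations. This gives a polynomial $S_0$ of degree at most $n$ with $|\psi_0(x)-\psi_0(0)-S_0(x)|\le K|x|^\beta$. Set
\[
Q_{\gamma_t}=u(\gamma_t)+\sum_{k\ge0}S_k .
\]
The series converges by (\ref{eq:heat}), because $n<\beta$.

Fix $x\ne0$, and let $N\ge0$ be the least integer with $\delta_N\le|x|^2$. Use (\ref{eq:approx}) with $k=N$, at $x$ and at $0$, and then (\ref{eq:tele}). This yields
\[
u(\gamma_t^x)-Q_{\gamma_t}(x)=O(K|x|^\beta)+\sum_{k=1}^N\big(h_k(x)-h_k(0)-S_k(x)\big)-\sum_{k>N}S_k(x).
\]
For $1\le k\le N$ we have $|x|^2<2\delta_k$. By (\ref{eq:heat}), the two sums are therefore bounded by
\[
K|x|^{n+1}\sum_{k=1}^N\delta_k^{(\beta-n-1)/2}\qquad\text{and}\qquad K\sum_{j=1}^n|x|^j\sum_{k>N}\delta_k^{(\beta-j)/2}.
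\]
The sums over $k$ are geometric and $n<\beta<n+1$, so both bounds are at most $K|x|^\beta$. This proves (\ref{eq:Q}).

\emph{Step 2.} By the equivalence of norms and scaling, every polynomial $Q$ of degree at most $2$ satisfies
\begin{equation}\label{eq:poly}
|\nabla^jQ(0)|\le C\lambda^{-j}\sup_{|\zeta|\le\lambda}|Q(\zeta)|,\qquad\lambda>0 .
\end{equation}
By (\ref{eq:Q}), $D_xu(\gamma_t)=\nabla Q_{\gamma_t}(0)$. For $|\zeta|\le|x|$, both $Q_{\gamma_t^x}(\zeta)$ and $Q_{\gamma_t}(x+\zeta)$ are within $K|x|^\beta$ of $u(\gamma_t^{x+\zeta})$. So (\ref{eq:poly}) gives $D_xu(\gamma_t^x)=\nabla Q_{\gamma_t}(x)+O(K|x|^{\beta-1})$. When $n=2$, this shows that $D_{xx}u(\gamma_t)$ exists and equals $\nabla^2Q_{\gamma_t}(0)$. Thus (\ref{eq:Q}) is (\ref{eq:taylor}).

The first bound in (\ref{eq:holder}) follows from (\ref{eq:bound}), (\ref{eq:Q}) and (\ref{eq:poly}) with $\lambda=1$. For the second, write $\rho=\rho(\gamma_t,\bar\gamma_s)$. By (\ref{eq:cont}) and (\ref{eq:Q}), $|Q_{\gamma_t}(\zeta)-Q_{\bar\gamma_s}(\zeta)|\le K(\rho+|\zeta|^\beta)$. Now use (\ref{eq:poly}) with $\lambda=\rho^{1/\beta}$.
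\end{proof}

\begin{corollary}\label{first}
Statements (\ref{eq:taylor}) and (\ref{eq:holder}) hold with $\beta=3/2$. In particular, $D_xu$ exists and $|D_xu(\gamma_t)-D_xu(\bar\gamma_s)|\le K\rho(\gamma_t,\bar\gamma_s)^{1/3}$.
\end{corollary}

\begin{proof}
By (\ref{eq:lip}) and the Cauchy-Schwarz inequality, the left side of (\ref{eq:hyp}) is at most $K\sqrt\delta\,|x|\le K(|x|+\sqrt\delta)^{3/2}$.
\end{proof}

\subsection{The process $Z$ and the second derivative}

\begin{proposition}\label{Z}
For every $\gamma_t\in\Lambda$, we have $Z_{\gamma_t}(r)=D_xu(B_r^{\gamma_t})$, $dr\times dP$-a.e.\ on $[t,T]$.
\end{proposition}

\begin{proof}
Write $X=B^{\gamma_t}$ and $v=D_xu$, and drop the index $\gamma_t$. Let $[a,b]\subset[t,T]$, $\delta=b-a$ and $W=B(b)-B(a)$. Recall that $X_{a,b}$ is the flat extension of $X_a$. As in Lemma \ref{step}, $|X_b-X_{a,b}^W|_1\le\delta M_{a,b}$. So (\ref{eq:flow}), (\ref{eq:lip}) and Corollary \ref{first} give
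\[
Y(b)=u(X_{a,b})+v(X_{a,b})W+\varepsilon,\qquad|\varepsilon|\le K(X)\big(\delta M_{a,b}+M_{a,b}^{3/2}\big).
\]
In particular $E|\varepsilon|^2\le K\delta^{3/2}$. Comparing with (\ref{eq:bsde}), we find
\[
\int_a^b\big(Z(r)-v(X_{a,b})\big)dB(r)=\big(u(X_{a,b})-Y(a)\big)+\int_a^bF(r)dr+\varepsilon .
\]
The first term on the right is $\mathcal F_a$-measurable, hence orthogonal in $L^2$ to the left side. By It\^o's isometry,
\[
E\int_a^b|Z(r)-v(X_{a,b})|^2dr\le E\Big|\int_a^bF\,dr+\varepsilon\Big|^2\le2\delta E\int_a^b|F|^2dr+K\delta^{3/2}.
\]
For $r\in[a,b]$ we have $\rho(X_r,X_{a,b})\le M_{a,b}+\sqrt\delta$, so $E|v(X_r)-v(X_{a,b})|^2\le K\delta^{1/3}$. Sum over a partition of $[t,T]$ into intervals of length $\delta$, and use (\ref{eq:bound}). We get
\[
E\int_t^T|Z(r)-v(X_r)|^2dr\le K\delta^{1/3},
\]
and we let $\delta\to0$.
\end{proof}

Put $g(\gamma_t)=f(\gamma_t,u(\gamma_t),D_xu(\gamma_t))$. By (\ref{eq:bound}), (\ref{eq:cont}) and Corollary \ref{first}, $g$ is continuous and $|g|\le K$. By (\ref{eq:flow}) and Proposition \ref{Z},
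\begin{equation}\label{eq:I}
I(\gamma_t,\delta)=\int_t^{t+\delta}E[g(B_r^{\gamma_t})]dr .
\end{equation}

\begin{corollary}\label{second}
Statements (\ref{eq:taylor}) and (\ref{eq:holder}) hold with $\beta=7/3$. In particular, $D_{xx}u$ exists and is continuous on $\Lambda$.
\end{corollary}

\begin{proof}
By (A1), (\ref{eq:lip}) and Corollary \ref{first}, $|g(\gamma_r)-g(\bar\gamma_r)|\le K\|\gamma_r-\bar\gamma_r\|^{1/3}$. Also $\|B_r^{\gamma_t^x}-B_r^{\gamma_t}\|=|x|$. So, by (\ref{eq:I}), the left side of (\ref{eq:hyp}) is at most $K\delta|x|^{1/3}\le K(|x|+\sqrt\delta)^{7/3}$.
\end{proof}

\section{Path-dependent PDE}

We turn to the system
\begin{equation}\label{eq:pde}
\begin{cases}
D_tw(\gamma_t)+\frac12\Delta w(\gamma_t)+f(\gamma_t,w(\gamma_t),D_xw(\gamma_t))=0,&\gamma_t\in\Lambda,\ t<T,\\
w(\gamma_T)=\Phi(\gamma_T),&\gamma_T\in\Lambda_T .
\end{cases}
\end{equation}
Call $w$ \emph{square integrable} if $E[\sup_{t\le s\le T}|w(B_s^{\gamma_t})|^2]<\infty$ for every $\gamma_t\in\Lambda$. Every continuous $w$ of polynomial growth has this property. No growth condition is placed on the derivatives.

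\begin{theorem}\label{unique}
Assume (A1). If $w\in\mathbb C^{1,2}(\Lambda)$ is a square integrable solution of (\ref{eq:pde}), then $w(\gamma_t)=Y_{\gamma_t}(t)$ for all $\gamma_t\in\Lambda$.
\end{theorem}

\begin{proof}
Let $t<T$, and set $\hat Y(s)=w(B_s^{\gamma_t})-Y_{\gamma_t}(s)$ and $\hat Z(s)=D_xw(B_s^{\gamma_t})-Z_{\gamma_t}(s)$. By Theorem \ref{ito}, $-d\hat Y=\hat f\,ds-\hat ZdB$ on $[t,T)$, with $|\hat f|\le L(|\hat Y|+|\hat Z|)$. The stopping times
\[
\tau_k=\inf\Big\{s\ge t:\int_t^s|\hat Z|^2dr\ge k\Big\}\wedge\Big(T-\frac{T-t}k\Big)
\]
increase to $T$. With $\lambda=2L+L^2$ we have $2\langle\hat Y,\hat f\rangle\le\lambda|\hat Y|^2+|\hat Z|^2$. So It\^o's formula gives $e^{\lambda t}|\hat Y(t)|^2\le E[e^{\lambda\tau_k}|\hat Y(\tau_k)|^2]$. The process $\hat Y$ is continuous and $\hat Y(T)=0$, so the right side tends to $0$ by dominated convergence.
\end{proof}

\begin{remark}\label{tych}
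Some growth condition is necessary. Tychonoff \cite{Tych} constructed a smooth solution of $\partial_th=\frac12\partial_{xx}h$ on $\R^2$ that vanishes for $t\le0$ and has $h(t,0)\ne0$ for $t>0$. For $d=m=1$, $\Phi=0$ and $f=0$, both $0$ and $h(T-t,\gamma(t))$ are $\mathbb C^{1,2}$-solutions of (\ref{eq:pde}). The proof of \cite[Theorem 4.1]{PW} identifies $(w(B^{\gamma_t}_\cdot),D_xw(B^{\gamma_t}_\cdot))$ with the square integrable solution of (\ref{eq:bsde}), so it presupposes our condition.
\end{remark}

We can now prove the main theorem of Peng and Wang \cite[Theorem 4.3]{PW}.

\begin{theorem}\label{main}
Assume (H1)--(H2), or only (A1)--(A2). Then the function $u$ in (\ref{eq:u}) belongs to $\mathbb C^{1,2}(\Lambda)$, and it is the unique square integrable solution of (\ref{eq:pde}) in this class. The function $u$ and its derivatives have polynomial growth. For every $\gamma_t\in\Lambda$, the solution of (\ref{eq:bsde}) is $\big(u(B_s^{\gamma_t}),D_xu(B_s^{\gamma_t})\big)_{t\le s\le T}$.
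\end{theorem}

\begin{proof}
By Lemma \ref{HA} we may assume (A1)--(A2). By (\ref{eq:bound}), (\ref{eq:cont}) and Corollary \ref{second}, the functions $u$, $D_xu$ and $D_{xx}u$ are continuous and of polynomial growth. Clearly $u=\Phi$ on $\Lambda_T$.

Let $t<s=t+\delta\le T$, and let $\phi$ be as in Lemma \ref{step}. Apply (\ref{eq:taylor}) with $\beta=7/3$ at the path $\gamma_{t,s}$, with $x=B(\delta)$, and take expectations:
\[
P_\delta\phi(0)=u(\gamma_{t,s})+\tfrac\delta2\Delta u(\gamma_{t,s})+O(K\delta^{7/6}).
\]
Insert this and (\ref{eq:I}) into (\ref{eq:step}) with $x=0$:
\[
\frac{u(\gamma_{t,s})-u(\gamma_t)}\delta=-\frac12\Delta u(\gamma_{t,s})-\frac1\delta\int_t^{t+\delta}E[g(B_r^{\gamma_t})]dr+O(K\delta^{1/6}).
\]
As $\delta\to0$, the right side tends to $-\frac12\Delta u(\gamma_t)-g(\gamma_t)$, by continuity and dominated convergence. Thus $D_tu$ exists and equals $-\frac12\Delta u-g$, which is continuous and of polynomial growth on all of $\Lambda$. This is (\ref{eq:pde}). Uniqueness is Theorem \ref{unique}, and the last assertion is (\ref{eq:flow}) together with Proposition \ref{Z}.
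\end{proof}

Taking $t=0$ and $\gamma(0)=0$, we obtain the formula announced in the introduction.

\begin{corollary}
Under the same assumptions, the solution of (BSDE) is $(u(B_t),D_xu(B_t))_{0\le t\le T}$.
\end{corollary}

\begin{example}
Let $d=m=1$ and $\Phi(\gamma_T)=\int_0^T|\gamma(r)|dr$, and let $f=f(y,z)$ be any Lipschitz function. Then (A1)--(A2) hold, with $p_1=p_2=0$, although (H1) fails. So Theorem \ref{main} still gives a classical solution. For $f=0$, with $\mathsf n_r$ the density of $B(r)$,
\begin{gather*}
u(\gamma_t)=\int_0^t|\gamma(r)|dr+\int_0^{T-t}E|\gamma(t)+B(r)|dr,\\
D_tu(\gamma_t)=|\gamma(t)|-E|\gamma(t)+B(T-t)|,\qquad D_{xx}u(\gamma_t)=2\int_0^{T-t}\mathsf n_r(\gamma(t))dr .
\end{gather*}
In this case (\ref{eq:pde}) is the expectation of Tanaka's formula.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Bismut} Bismut, J.-M. (1973) Conjugate convex functions in optimal stochastic control, J. Math. Anal. Appl. 44, 384--404.
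\bibitem{BLT} Bouchard, B., Loeper, G. and Tan, X. (2021) Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability, arXiv:2107.01956.
\bibitem{BT} Bouchard, B. and Tan, X. (2023) On the regularity of solutions of some linear parabolic path-dependent PDEs, arXiv:2310.04308.
\bibitem{Caffarelli} Caffarelli, L. (1989) Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. 130, 189--213.
\bibitem{Campanato} Campanato, S. (1964) Propriet\`a di una famiglia di spazi funzionali, Ann. Scuola Norm. Sup. Pisa 18, 137--160.
\bibitem{CF} Cont, R. and Fourni\'e, D.-A. (2010) Change of variable formulas for non-anticipative functionals on path space, J. Funct. Anal. 259, 1043--1072.
\bibitem{CR} Cosso, A. and Russo, F. (2022) Crandall-Lions viscosity solutions for path-dependent PDEs: the case of heat equation, Bernoulli 28; arXiv:1911.13095.
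\bibitem{Dupire} Dupire, B. (2009) Functional It\^o calculus, preprint; published in Quant. Finance 19 (2019), 721--729.
\bibitem{EPQ} El Karoui, N., Peng, S. and Quenez, M.-C. (1997) Backward stochastic differential equations in finance, Math. Finance 7, 1--71.
\bibitem{FT} Fuhrman, M. and Tessitore, G. (2002) Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control, Ann. Probab. 30, 1397--1465.
\bibitem{PP1} Pardoux, E. and Peng, S. (1990) Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14, 55--61.
\bibitem{PP2} Pardoux, E. and Peng, S. (1992) Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lecture Notes in Control and Inform. Sci. 176, Springer, 200--217.
\bibitem{Peng1} Peng, S. (1991) Probabilistic interpretation for systems of quasilinear parabolic partial differential equations, Stochastics Stochastics Rep. 37, 61--74.
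\bibitem{PW} Peng, S. and Wang, F. (2011) BSDE, path-dependent PDE and nonlinear Feynman-Kac formula, arXiv:1108.4317; published in Sci. China Math. 59 (2016), 19--36.
\bibitem{RTZ} Ren, Z., Touzi, N. and Zhang, J. (2017) Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs, SIAM J. Math. Anal. 49; arXiv:1511.05910.
\bibitem{TZ} Tang, S. and Zhang, H. (2021) Classical solution of path-dependent mean-field semilinear PDEs, arXiv:2109.05282.
\bibitem{Tych} Tychonoff, A. (1935) Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, Mat. Sb. 42, 199--216.
\bibitem{Wang} Wang, X.-J. (2006) Schauder estimates for elliptic and parabolic equations, Chinese Ann. Math. Ser. B 27, 637--642.
\bibitem{Zygmund} Zygmund, A. (1959) Trigonometric Series, Vol. I, 2nd ed., Cambridge University Press.
\end{thebibliography}

\end{document}
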